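\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\tp}[1]{{}^{\mathrm t}#1}
\newcommand{\step}[1]{\medskip\noindent\emph{$\triangleright$ #1}}

\begin{document}

\title[Maximizers of complex Gaussian kernels]{Gaussian and non-Gaussian maximizers for complex Gaussian kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimensions $n$ and the exponents $1<p,q<\infty$ for which every non-degenerate complex Gaussian kernel, acting from $L^p(\R^n)$ to $L^q(\R^n)$, has only Gaussian maximizers. Lieb proved in 1990 that this holds when $p\le q$. We show that for $p>q$ it holds if and only if $n=1$ and $q\le2\le p$. In all the other cases, Gaussian functions can miss the norm by an arbitrarily large factor. We also give a finite-dimensional formula which computes the norm for all $p>q$ up to a factor $O(\sqrt n)$, and up to a dimension-free factor when $q\le 2\le p$.
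\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Many sharp inequalities amount to computing the norm, between two Lebesgue spaces, of an operator with a Gaussian kernel. This is the case for the Hausdorff--Young inequality \cite{Bec75}, for Nelson's hypercontractive estimate \cite{Nel73} and for its complex versions \cite{Wei79,Epp89,Jan97}. Such kernels also describe semigroups generated by quadratic differential operators, whose bounds from $L^p$ to $L^q$ were studied for $p\le q$ in \cite{Whi21,AB21}. When the kernel decays in all directions, the range $p>q$ is equally natural. For example, the harmonic oscillator satisfies
$$
e^{\frac t2(\partial_x^2-x^2)}=e^{-\frac12\tanh(t/2)x^2}\,e^{\frac12\sinh(t)\partial_x^2}\,e^{-\frac12\tanh(t/2)x^2},\qquad t>0,
$$
and H\"older's inequality, applied to the outer factors, shows that this operator maps $L^p$ into $L^q$ when $p>q$. The question is whether the best constant in such an estimate can always be found by testing Gaussian functions.

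We consider the \emph{Gaussian operators} on $\R^n$, that is
$$
T_Qf(x)=\int_{\R^n}e^{-\frac12Q(x,y)\cdot(x,y)}f(y)\,\mathrm dy,\qquad Q=\begin{pmatrix}A&C\\ \tp C&B\end{pmatrix},
$$
where $Q$ is a complex symmetric matrix with $\re Q\ge0$. The operator is \emph{non-degenerate} if $\re Q$ is positive-definite. A \emph{Gaussian function} is a function of the form $c\,e^{-\frac12Zy\cdot y+\ell\cdot y}$, where $c\in\C\setminus\{0\}$, $\ell\in\C^n$ and $Z$ is complex symmetric with $\re Z>0$. It is \emph{centered} if $\ell=0$. We compare the two quantities
$$
\|T\|_{p\to q}=\sup_{f\ne0}\frac{\|Tf\|_q}{\|f\|_p}\qquad\text{and}\qquad\G_{p,q}(T)=\sup_{f\text{ Gaussian}}\frac{\|Tf\|_q}{\|f\|_p}.
$$
If $T$ is non-degenerate and $1<p,q<\infty$, then $T$ is compact and the first supremum is attained. The functions attaining it are the \emph{maximizers} of $T$. The fundamental result about them is the following.

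\begin{theorem}[Lieb, Section 3 of \cite{Lie90}]\label{thm:lieb}
Let $1<p\le q<\infty$. A non-degenerate Gaussian operator has, up to a multiplicative constant, exactly one maximizer from $L^p$ to $L^q$, and it is a centered Gaussian function.
\end{theorem}

For $p>q$, Lieb reached the same conclusion in two special cases: when $C$ is real, and when $C$ is purely imaginary and $p\le2$ or $q\ge2$. To the best of our knowledge, it has not been decided since whether the maximizers of a general complex kernel are Gaussian when $p>q$, even in dimension one. This is the problem that we solve.

\subsection{Main results}
The following theorem lists all the cases in which Gaussian kernels have only Gaussian maximizers. It follows from Theorem \ref{thm:lieb} and from Theorems \ref{thm:pos} and \ref{thm:neg} below.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $1<p,q<\infty$. The following assertions are equivalent:
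\begin{enumerate}
\item[$(i)$] all the maximizers from $L^p$ to $L^q$ of all the non-degenerate Gaussian operators on $\R^n$ are Gaussian functions;
\item[$(ii)$] the ratio $\|T\|_{p\to q}/\G_{p,q}(T)$ is bounded on this set of operators;
\item[$(iii)$] either $p\le q$, or $n=1$ and $q\le2\le p$.
\end{enumerate}
\end{theorem}

The positive part holds in every dimension for a class of kernels which contains the complex Mehler kernels.

\begin{theorem}\label{thm:pos}
Let $1<q\le2\le p<\infty$ with $q<p$, and let $T_Q$ be non-degenerate. If $C$ is a complex multiple of a real matrix, which is always true when $n=1$, then all the maximizers of $T_Q$ from $L^p$ to $L^q$ are Gaussian functions.
\end{theorem}

\begin{remark}
The norm is computed in Proposition \ref{prop:1d}. When $C$ is purely imaginary, Theorem \ref{thm:pos} covers the range $q<2<p$ which is missing in \cite{Lie90}. The maximizer need not be unique in this range.
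\end{remark}

We now turn to the counterexamples. From now on, we set $\delta=\frac1q-\frac1p$, and $M_R$ is the multiplication by $e^{-|x|^2/(2R^2)}$. On $\R^2$, we introduce the operator
\begin{equation}\label{eq:Pi}
\Pi f(x)=\int_{\R^2}e^{-\frac12|x-y|^2+i(x_2y_1-x_1y_2)}f(y)\,\mathrm dy,
\end{equation}
and on $\R$ the heat operator $S_z=e^{\frac z2\partial_x^2}$, with $\re z>0$. Both $M_R\Pi$ and $M_RS_z$ are constant multiples of non-degenerate Gaussian operators.

\begin{theorem}\label{thm:neg}
Let $1<q<p<\infty$.
\begin{enumerate}
\item[$(i)$] There exists $c>0$ such that for all $R\ge1$,
$$
\|M_R\Pi\|_{p\to q}\ge c\,R^{2\delta}\qquad\text{and}\qquad\G_{p,q}(M_R\Pi)\le c^{-1}R^{\delta}.
$$
\item[$(ii)$] If $p<2$, then
$$
\sup_{\re z>0}\ \liminf_{R\to\infty}\ \frac{\|M_RS_z\|_{p\to q}}{\G_{p,q}(M_RS_z)}=\infty.
$$
\end{enumerate}
\end{theorem}

\begin{remark}
Both $\|T_Q\|_{p\to q}$ and $\G_{p,q}(T_Q)$ are continuous in $Q$ on the set where $\re Q>0$. Non-Gaussian maximizers therefore occur for an open set of kernels.
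\end{remark}

It remains to find what replaces Lieb's theorem when $p>q$. Let $r$ be the point of $[q,p]$ closest to $2$, and define $\sigma,\tau\in(1,\infty]$ by
\begin{equation}\label{eq:exp}
\frac1\sigma=\frac1q-\frac1r,\qquad\frac1\tau=\frac1r-\frac1p.
\end{equation}
We write $\gamma_Z(x)=e^{-\frac12Zx\cdot x}$. A \emph{pair of weights} is a pair $(\alpha,\beta)$ of real symmetric matrices such that $\alpha>0$ if $\sigma<\infty$, $\alpha=0$ if $\sigma=\infty$, and likewise for $\beta$ and $\tau$. With $Q_{\alpha,\beta}=Q-\diag(\alpha,\beta)$, we have the exact decomposition
\begin{equation}\label{eq:dec}
T_Q=\gamma_\alpha\,T_{Q_{\alpha,\beta}}\,\gamma_\beta .
\end{equation}
Let $\Omega$ be the set of the pairs of weights such that $\re Q_{\alpha,\beta}>0$, and set
\begin{equation}\label{eq:H}
\Hc(T_Q)=\inf_{(\alpha,\beta)\in\Omega}\|\gamma_\alpha\|_\sigma\,\|T_{Q_{\alpha,\beta}}\|_{r\to r}\,\|\gamma_\beta\|_\tau .
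\end{equation}
By Theorem \ref{thm:lieb}, this is a finite-dimensional min-max of determinants, see \eqref{eq:Lambda}. Finally, for a random function $F=F_\omega$, we set $[F]_s=\|(\E|F_\omega|^r)^{1/r}\|_s$.

\begin{theorem}\label{thm:norm}
Let $1<q<p<\infty$ and let $T$ be a non-degenerate Gaussian operator on $\R^n$.
\begin{enumerate}
\item[$(i)$] Every random function $F$ with values in $L^p$ satisfies $[TF]_q\le\Hc(T)[F]_p$. Equality holds, with $0<[F]_p<\infty$, for some $F$ whose values are Gaussian functions.
\item[$(ii)$] We have $\|T\|_{p\to q}\le\Hc(T)\le\kappa\,\|T\|_{p\to q}$, where
$$
\kappa=\frac{\Gamma(1+p/2)^{1/p}}{\Gamma(1+q/2)^{1/q}}\quad\text{if }q\le2\le p,\qquad\kappa=710\sqrt n\quad\text{otherwise}.
$$
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:tensor}
Under the same assumptions, $\|T^{\otimes k}\|_{p\to q}^{1/k}\to\Hc(T)$ as $k\to\infty$. Moreover, if $\|T\|_{p\to q}=\Hc(T)$, then all the maximizers of $T$ are Gaussian.
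\end{corollary}

\subsection{Heuristic}
Our method comes from the work of Alphonse and Bernier \cite{AB21}. To bound a quadratic semigroup from $L^p$ to $L^q$ for $p\le q$, they write it as an exact product of Gaussian factors. An explicit factor is extracted on each side, small enough for the generator of the middle one to remain nonnegative \cite[Theorem 2.1 and Proposition 2.3]{AB21}. Their explicit factor is a \emph{twisted diffusion} $(e^{-\varepsilon|\xi-Nx|^2})^w$, with $N$ skew-symmetric. It appears because the directions of the phase space which are not damped lie in the graph of a matrix, and only the symmetric part of this matrix can be removed by a quadratic phase. We use both the decomposition and the twisted diffusion.

In \eqref{eq:dec}, the extracted factors are weights, and we optimize them. If the infimum \eqref{eq:H} is attained in $\Omega$, the optimality conditions say that the maximizer of the middle factor also gives equality in both H\"older inequalities. It then provides a Gaussian maximizer of $T$. Otherwise, the middle factor degenerates and intertwines some translations of the phase space. The optimality conditions now ask that its maximizer be spread, by these translations, over the whole region selected by the weights.

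A single Gaussian cannot always spread in this way, because the gradient of its phase is an affine map with a symmetric linear part. By \cite[Corollary 3.3]{AB21}, the operator $\Pi$ is the twisted diffusion $2\pi(e^{-\frac12|\xi-Nx|^2})^w$ with $Nx=(-x_2,x_1)$. It damps everything which is not close to the plane $\xi=Nx$, and a Gaussian can follow this plane only along a line. A superposition of bumps can follow it everywhere. This explains the exponents $\delta$ and $2\delta$ in Theorem \ref{thm:neg}. The same picture is familiar from vortex lattices in the lowest Landau level \cite{ABN06}.

\subsection{Further discussion about the tensorization approach}
Lieb's proof of Theorem \ref{thm:lieb} rests on the identity $\|T\otimes T\|_{p\to q}=\|T\|_{p\to q}^2$, which follows from Minkowski's inequality when $p\le q$. Corollary \ref{cor:tensor} shows that this approach cannot be extended: when a maximizer of $T$ is not Gaussian, we have $\|T^{\otimes k}\|_{p\to q}>\|T\|^k_{p\to q}$ for all large $k$.

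For general operators, factorizations through weights and their link with vector-valued inequalities go back to Nikishin \cite{Nik70} and Maurey \cite{Mau74}. The point of Theorem \ref{thm:norm} is that the weights and the extremal family can both be taken Gaussian. We do not identify the non-Gaussian maximizers or the exact norm in that case, and we do not know whether $\kappa$ has to grow with $n$ when $2\notin[q,p]$.

\subsection{Notations}
\begin{enumerate}
\item The product $x\cdot y$ and the pairing $\langle g,f\rangle=\int gf$ are bilinear. The transpose $\tp T$ of a Gaussian operator is a Gaussian operator, and $p'$ is the conjugate exponent of $p$. We write $u\propto v$ when $u$ is a nonzero constant multiple of $v$.
\item A non-degenerate Gaussian operator maps Gaussian functions to Gaussian functions, and $u$ is Gaussian if and only if $|u|^{q-2}\bar u$ is. Hence $\G_{p,q}(T)$ is the supremum of $|\langle g,Tf\rangle|/(\|g\|_{q'}\|f\|_p)$ over Gaussian $f$ and $g$, and $\G_{p,q}(T)=\G_{q',p'}(\tp T)$.
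\item If $f$ is a maximizer of $T$, we call $g=|Tf|^{q-2}\overline{Tf}$ its \emph{dual maximizer}. By the equality case of H\"older's inequality, $g$ is a maximizer of $\tp T$ from $L^{q'}$ to $L^{p'}$, and
\begin{equation}\label{eq:EL}
\tp Tg\propto|f|^{p-2}\bar f .
\end{equation}
In particular, $f$ is Gaussian if and only if $g$ is.
\item The letters $\mathbf s_k$ denote independent uniform random signs. By Jensen's inequality, for $q\ge1$ and $a_k\in\C$,
\begin{equation}\label{eq:signs}
\E\Big|\sum_k\mathbf s_ka_k\Big|^q\ge\max_k|a_k|^q .
\end{equation}
\end{enumerate}

\section{An optimal decomposition}\label{sec:dec}

In the rest of the paper, except in the proof of Theorem \ref{thm:main}, we assume that $1<q<p<\infty$, and $r,\sigma,\tau$ are as in \eqref{eq:exp}. The goal of this section is to describe the best decomposition of the form \eqref{eq:dec}.

\begin{theorem}\label{thm:dec}
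Let $T=T_Q$ be non-degenerate. There exist a pair of weights $(\alpha,\beta)$, a centered Gaussian function $f$ with $\|f\|_r=1$, and a centered, possibly degenerate, Gaussian random vector $\omega=(x_\omega,y_\omega)\in\R^{2n}$ with the following properties, where $S=T_{Q_{\alpha,\beta}}$.
\begin{enumerate}
\item[$(a)$] We have $\re Q_{\alpha,\beta}\ge0$, and $\omega$ takes its values in $\Ker\re Q_{\alpha,\beta}$.
\item[$(b)$] The operator $S$ is bounded on $L^r$, the function $Sf$ is a centered Gaussian, $\|Sf\|_r=\|S\|_{r\to r}$ and $\|\gamma_\alpha\|_\sigma\|S\|_{r\to r}\|\gamma_\beta\|_\tau=\Hc(T)$.
\item[$(c)$] If $\sigma<\infty$, then $\E|Sf(\cdot-x_\omega)|^r\propto\gamma_\alpha^\sigma$. If $\tau<\infty$, then $\E|f(\cdot-y_\omega)|^r\propto\gamma_\beta^\tau$.
\end{enumerate}
Moreover, assertion $(i)$ of Theorem \ref{thm:norm} holds.
\end{theorem}

We need three tools. The first one describes the symmetries of a degenerate operator.

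\begin{lemma}\label{lem:transl}
Assume that $\re Q\ge0$ and let $\omega=(x_\omega,y_\omega)\in\Ker\re Q$. Write $Q\omega=i(\xi_\omega,\eta_\omega)$, with $\xi_\omega,\eta_\omega\in\R^n$. For $f\in L^1$, set $f_\omega(y)=e^{i\eta_\omega\cdot y}f(y-y_\omega)$. Then $|T_Qf_\omega|=|T_Qf(\cdot-x_\omega)|$.
\end{lemma}

\begin{proof}
The kernel $K$ of $T_Q$ satisfies
$$
K(x+x_\omega,y+y_\omega)=K(x,y)\,e^{-i\xi_\omega\cdot x-i\eta_\omega\cdot y-\frac12Q\omega\cdot\omega},
$$
and $Q\omega\cdot\omega$ is purely imaginary. We change $y$ into $y+y_\omega$ in the integral defining $T_Qf_\omega(x+x_\omega)$.
\end{proof}

The second tool is H\"older's inequality. If $(\alpha,\beta)$ is a pair of weights and $S=T_{Q_{\alpha,\beta}}$ is bounded on $L^r$, then \eqref{eq:dec} and Fubini's theorem give, for every random function $F$,
\begin{equation}\label{eq:holder}
\begin{split}
[T_QF]_q&\le\|\gamma_\alpha\|_\sigma\,[S\gamma_\beta F]_r\le\|\gamma_\alpha\|_\sigma\|S\|_{r\to r}\,[\gamma_\beta F]_r\\
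&\le\|\gamma_\alpha\|_\sigma\|S\|_{r\to r}\|\gamma_\beta\|_\tau\,[F]_p .
\end{split}
\end{equation}
In particular, $[T_QF]_q\le\Hc(T_Q)[F]_p$ and $\|T_Q\|_{p\to q}\le\Hc(T_Q)$.

The third tool is the value of a Gaussian operator on Gaussian functions. Let $\mathfrak S$ be the set of the matrices $Z=\diag(Z_1,Z_2)$, where $Z_1,Z_2$ are complex symmetric $n\times n$ matrices with positive-definite real parts. For $\re Q\ge0$ and $Z\in\mathfrak S$, we have
\begin{equation}\label{eq:Lambda}
\Lambda(Q,Z):=\frac{|\langle\gamma_{Z_1},T_Q\gamma_{Z_2}\rangle|}{\|\gamma_{Z_1}\|_{r'}\|\gamma_{Z_2}\|_r}=c_{n,r}\,\frac{(\det\re Z_1)^{\frac1{2r'}}(\det\re Z_2)^{\frac1{2r}}}{|\det(Q+Z)|^{1/2}},
\end{equation}
where $c_{n,r}>0$. If $\re Q>0$, Theorem \ref{thm:lieb} says that $\Lambda(Q,\cdot)$ has a unique maximum point, and that its maximum is $\|T_Q\|_{r\to r}$.

\begin{proof}[Proof of Theorem \ref{thm:dec}]
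We keep the weights inside $\Omega$ with a logarithmic barrier, as in interior point methods, and then remove the barrier. A weight whose exponent is infinite is frozen at $0$, and the equations relative to it are to be omitted. With this convention, $\Omega$ is a nonempty bounded open subset of a real vector space.

\step{Step 1: Derivative of the middle norm.} For $(\alpha,\beta)\in\Omega$, let $\Psi(\alpha,\beta)=\log\|T_{Q_{\alpha,\beta}}\|_{r\to r}$ and let $Z$ be the maximum point of $\Lambda(Q_{\alpha,\beta},\cdot)$. Since $\gamma_\alpha,\gamma_\beta\le1$, we have $\Psi\ge\log\|T\|_{r\to r}$. By Lemma \ref{lem:compact} in the appendix, $Z$ stays in a compact subset of $\mathfrak S$ when $(\alpha,\beta)$ stays in a compact subset of $\Omega$. As $Z$ is unique, Danskin's theorem \cite{Dan67} shows that $\Psi$ is of class $C^1$ and that its differential is that of $\log\Lambda(Q_{\alpha,\beta},Z)$ at fixed $Z$. With $g=\gamma_{Z_1}$, $f=\gamma_{Z_2}$ and $S=T_{Q_{\alpha,\beta}}$, this reads
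$$
\mathrm d\Psi(\dot\alpha,\dot\beta)=\frac12\re\frac{\int(\dot\alpha x\cdot x)\,g\,Sf\,\mathrm dx+\int(\dot\beta y\cdot y)\,f\,\tp Sg\,\mathrm dy}{\langle g,Sf\rangle}.
$$
The equality case of H\"older's inequality gives $g\,Sf\propto|g|^{r'}\propto|Sf|^r$ and $f\,\tp Sg\propto|f|^r$. After normalization, these are the centered Gaussian densities with covariances
$$
\Sigma_1=(r'\re Z_1)^{-1}\qquad\text{and}\qquad\Sigma_2=(r\re Z_2)^{-1}.
$$
Therefore $\mathrm d\Psi(\dot\alpha,\dot\beta)=\frac12\tr(\dot\alpha\Sigma_1)+\frac12\tr(\dot\beta\Sigma_2)$.

\step{Step 2: The penalized problem.} For $0<\varepsilon\le1$, consider on $\Omega$ the function
$$
\Phi_\varepsilon=\Psi-\frac1{2\sigma}\log\det\alpha-\frac1{2\tau}\log\det\beta-\frac\varepsilon2\log\det\re Q_{\alpha,\beta}.
$$
Each term is bounded from below, uniformly in $\varepsilon$, and $\Phi_\varepsilon$ tends to $+\infty$ at the boundary of $\Omega$. So $\Phi_\varepsilon$ has a minimum point $(\alpha,\beta)$. Set $P=\varepsilon(\re Q_{\alpha,\beta})^{-1}$ and denote by $P_1,P_2$ its two diagonal blocks. By Step 1, the equation $\mathrm d\Phi_\varepsilon=0$ is
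\begin{equation}\label{eq:match}
\Sigma_1+P_1=(\sigma\alpha)^{-1},\qquad\Sigma_2+P_2=(\tau\beta)^{-1}.
\end{equation}

\step{Step 3: Uniform bounds.} Evaluating $\Phi_\varepsilon$ at a fixed point of $\Omega$ shows that its minimum is bounded from above uniformly in $\varepsilon$. Hence the determinants of the non-frozen weights are bounded from below, and these weights stay in a compact set of positive-definite matrices.

Since $P\ge0$, \eqref{eq:match} gives $\re Z_1\ge\frac\sigma{r'}\alpha$ and $\re Z_2\ge\frac\tau r\beta$. Thus, for some $c_0\in(0,1]$ independent of $\varepsilon$,
$$
\re(Q_{\alpha,\beta}+Z)\ge c_0\big(\re Q_{\alpha,\beta}+\diag(\alpha,\beta)\big)=c_0\re Q .
$$
As $\Lambda(Q_{\alpha,\beta},Z)\ge\|T\|_{r\to r}$, Lemma \ref{lem:compact} shows that $Z$ stays in a compact subset of $\mathfrak S$. Finally, $P$ is bounded, because \eqref{eq:match} also gives
$$
\tr(P\re Q)=2n\varepsilon+\tr(P_1\alpha)+\tr(P_2\beta)\le2n+\frac n\sigma+\frac n\tau .
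$$

\step{Step 4: Passing to the limit.} Along a sequence $\varepsilon\to0$, the quadruple $(\alpha,\beta,Z,P)$ converges, and we now use these letters for the limit. Then $(\alpha,\beta)$ is a pair of weights, $Z\in\mathfrak S$, the equations \eqref{eq:match} hold, and
$$
\re Q_{\alpha,\beta}\ge0,\qquad P\ge0,\qquad(\re Q_{\alpha,\beta})P=0 .
$$
Let $\omega$ be a centered Gaussian vector with covariance $P$. It satisfies $(a)$.

The kernels of the middle factors are bounded by $1$ and converge pointwise to the kernel of $S=T_{Q_{\alpha,\beta}}$. Their norms on $L^r$ converge to $\Lambda(Q_{\alpha,\beta},Z)$. By Fatou's lemma, $\|S\|_{r\to r}\le\Lambda(Q_{\alpha,\beta},Z)$, and equality holds by the definition of $\Lambda$. Consequently,
$$
H:=\|\gamma_\alpha\|_\sigma\|S\|_{r\to r}\|\gamma_\beta\|_\tau\ge\Hc(T),
$$
the function $f=\gamma_{Z_2}/\|\gamma_{Z_2}\|_r$ is a maximizer of $S$, and $Sf$ is a centered Gaussian with $|Sf|^r\propto|\gamma_{Z_1}|^{r'}$. The densities proportional to $\gamma_\alpha^\sigma$ and $\gamma_\beta^\tau$ have covariances $(\sigma\alpha)^{-1}$ and $(\tau\beta)^{-1}$. Since covariances add under convolution, \eqref{eq:match} is exactly $(c)$.

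\step{Step 5: Saturation.} Let $f_\omega$ be given by Lemma \ref{lem:transl} for the matrix $Q_{\alpha,\beta}$, and set $F_\omega=\gamma_\beta^{-1}f_\omega$. This is a Gaussian function: either $\beta=0$, or $\re Z_2\ge\frac\tau r\beta>\beta$. If $\tau<\infty$, then by $(c)$ and $\frac\tau r-1=\frac\tau p$,
$$
(\E|F_\omega|^r)^{1/r}=\|\gamma_\beta\|_\tau^{-\tau/r}\,\gamma_\beta^{\tau/p},\qquad\text{so}\qquad[F]_p=\|\gamma_\beta\|_\tau^{-1}.
$$
Similarly, $|TF_\omega|=\gamma_\alpha|Sf(\cdot-x_\omega)|$, and if $\sigma<\infty$,
$$
(\E|TF_\omega|^r)^{1/r}=\|S\|_{r\to r}\|\gamma_\alpha\|_\sigma^{-\sigma/r}\,\gamma_\alpha^{\sigma/q},\qquad\text{so}\qquad[TF]_q=\|S\|_{r\to r}\|\gamma_\alpha\|_\sigma .
$$
When $\tau=\infty$ or $\sigma=\infty$, we have $r=p$ or $r=q$ respectively, and the same values of $[F]_p$ and $[TF]_q$ follow from Fubini's theorem. Thus $[TF]_q=H[F]_p$, and \eqref{eq:holder} yields $H\le\Hc(T)$. This completes the proof of $(b)$ and proves Theorem \ref{thm:norm} $(i)$.
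\end{proof}

\section{Estimates of the norm}\label{sec:norm}

In this section, we turn the extremal random function of Step 5 into a single test function.

\begin{proof}[Proof of Theorem \ref{thm:norm} $(ii)$]
The inequality $\|T\|_{p\to q}\le\Hc(T)$ was noted after \eqref{eq:holder}. For the other one, we keep the objects of Theorem \ref{thm:dec} and distinguish three cases.

\step{Case 1: $q\le2\le p$.} Here $r=2$, and we use the argument of Marcinkiewicz and Zygmund \cite{MZ39}. Let $(e_k)$ be an orthonormal basis of the $L^2$ space of the law of $\omega$, and set $F^k=\E[F_\omega\overline{e_k(\omega)}]\in L^p$. By the theorems of Fubini and Parseval,
$$
\sum_k|F^k|^2=\E|F_\omega|^2\qquad\text{and}\qquad\sum_k|TF^k|^2=\E|TF_\omega|^2 .
$$
Let $\zeta_k$ be independent standard complex Gaussian variables, so that $\E|\sum\zeta_ka_k|^s=\Gamma(1+s/2)(\sum|a_k|^2)^{s/2}$. For $u=\sum_{k\le N}\zeta_kF^k$, we have
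$$
(\E\|Tu\|_q^q)^{1/q}\le\|T\|_{p\to q}(\E\|u\|_p^p)^{1/p}.
$$
Letting $N\to\infty$ gives $[TF]_q\le\kappa\|T\|_{p\to q}[F]_p$, that is $\Hc(T)\le\kappa\|T\|_{p\to q}$.

\step{Case 2: $p<2$.} Here $r=p$, $\beta=0$ and $F_\omega=f_\omega$. We take just enough independent copies of $\omega$ for their images to cover the weight, as in the random covering arguments of information theory \cite{Wyn75}. Consider the Gaussian probability densities
$$
\rho_\omega=\frac{|Sf(\cdot-x_\omega)|^p}{\|S\|_{p\to p}^p}\qquad\text{and}\qquad\rho=\E\rho_\omega=\frac{\gamma_\alpha^\sigma}{\|\gamma_\alpha\|_\sigma^\sigma}.
$$
By Theorem \ref{thm:dec}, we have
\begin{equation}\label{eq:Tf}
|Tf_\omega|=\Hc(T)\,\rho^{1/\sigma}\rho_\omega^{1/p}.
\end{equation}
Let $\mathbb P$ be the law of $\omega$, let $\mathbb P^*$ be the probability measure $\rho_\omega(x)\,\mathrm dx\,\mathbb P(\mathrm d\omega)$, and set $\iota(x,\omega)=\log(\rho_\omega(x)/\rho(x))$. Under $\mathbb P^*$, the variable $\iota$ is a constant plus half the difference of two $\chi^2$ variables with $n$ degrees of freedom. Its variance is therefore at most $2n$, and $\iota$ belongs to a fixed interval of length $4\sqrt n$ with probability at least $1/2$. Moreover, $\mathbb P^*(\iota<-2)\le e^{-2}<1/4$. An interval of length $4\sqrt n$ meets at most $6\sqrt n$ intervals $[j-2,j-1)$ with $j\in\mathbb Z$. Hence there is an integer $j\ge0$ such that
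$$
\mathcal E=\{j-2\le\iota<j-1\}\qquad\text{satisfies}\qquad\mathbb P^*(\mathcal E)\ge\frac1{24\sqrt n}.
$$
Set $m(x)=\rho(x)^{-1}\E[\rho_\omega(x)\mathbf 1_{\mathcal E}(x,\omega)]\in[0,1]$. Then $\int\rho m=\mathbb P^*(\mathcal E)$, and for each $x$ we have $\mathbb P((x,\omega)\in\mathcal E)\ge e^{-j}m(x)$.

Let $N=\lceil e^j\rceil$, let $\omega_1,\dots,\omega_N$ be independent copies of $\omega$, independent of the signs, and set $u=\sum_k\mathbf s_kf_{\omega_k}$. Since $p\le2$,
$$
\E\|u\|_p^p\le\E\int\Big(\sum_k|f_{\omega_k}|^2\Big)^{p/2}\le N\le2e^j .
$$
For fixed $x$, the probability that $(x,\omega_k)\in\mathcal E$ for some $k$ is at least $1-e^{-m(x)}\ge m(x)/2$. On this event, $\max_k\rho_{\omega_k}(x)\ge e^{j-2}\rho(x)$. Using \eqref{eq:signs}, \eqref{eq:Tf} and $\frac q\sigma+\frac qp=1$, we get
$$
\E\|Tu\|_q^q\ge\frac12\,\Hc(T)^q\,e^{(j-2)q/p}\int\rho m\ge\frac{\Hc(T)^q\,e^{(j-2)q/p}}{48\sqrt n}.
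$$
On the other hand, $\E\|Tu\|_q^q\le\|T\|^q_{p\to q}(2e^j)^{q/p}$. Therefore
$$
\Hc(T)\le(2e^2)^{1/p}(48\sqrt n)^{1/q}\|T\|_{p\to q}\le710\sqrt n\,\|T\|_{p\to q}.
$$

\step{Case 3: $q>2$.} We apply Case 2 to $\tp T$, acting from $L^{q'}$ to $L^{p'}$. Transposition changes $r$ into $r'$ and exchanges the two weights, so it preserves both the norm and $\Hc$.
\end{proof}

\section{Gaussian maximizers}\label{sec:pos}

We now prove Corollary \ref{cor:tensor} and Theorem \ref{thm:pos}. Let $(\alpha,\beta)$ be a pair of weights such that $\re Q_{\alpha,\beta}\ge0$ and $S=T_{Q_{\alpha,\beta}}$ is bounded on $L^r$. We say that the decomposition \eqref{eq:dec} is \emph{sharp} if
$$
\|T_Q\|_{p\to q}=\|\gamma_\alpha\|_\sigma\|S\|_{r\to r}\|\gamma_\beta\|_\tau .
$$

\begin{lemma}\label{lem:rigid}
If a non-degenerate Gaussian operator $T$ has a sharp decomposition, then all its maximizers are Gaussian.
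\end{lemma}

\begin{proof}
At least one of $\sigma,\tau$ is finite. Replacing $T$ by $\tp T$ and the maximizer by its dual if necessary, we may assume that $\tau<\infty$. Let $f$ be a maximizer and let $g$ be its dual. For $F=f$, all the inequalities in \eqref{eq:holder} are equalities, and the last one gives $|f|^p\propto\gamma_\beta^\tau$. By \eqref{eq:EL}, the function $u=\tp Tg$ therefore satisfies $|u|^2\propto\gamma_{\beta'}$ for some real matrix $\beta'>0$.

Since $T$ is non-degenerate, the integral defining $u$ extends it to an entire function on $\C^n$, with $|u(z)|\le e^{c(1+|z|^2)}$ for some $c>0$. The identity $u(z)\overline{u(\bar z)}\propto e^{-\frac12\beta'z\cdot z}$ holds on $\R^n$, hence on $\C^n$. So $u$ has no zero, and $u=e^\varphi$ with $\varphi$ entire and $\re\varphi\le c(1+|z|^2)$. By the Borel--Carath\'eodory inequality, $\varphi$ is a polynomial of degree at most $2$. Thus $u$ is Gaussian, and so is $f$ by \eqref{eq:EL}.
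\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tensor}]
Norms from $L^r$ to $L^r$ are multiplicative under tensor products, by Fubini's theorem. Taking products of weights gives $\Hc(T^{\otimes k})\le\Hc(T)^k$. Applying Theorem \ref{thm:norm} $(i)$ to the tensor product of $k$ independent copies of the extremal random function gives the reverse inequality. The limit now follows from Theorem \ref{thm:norm} $(ii)$ in dimension $nk$. If $\|T\|_{p\to q}=\Hc(T)$, the decomposition of Theorem \ref{thm:dec} is sharp, and Lemma \ref{lem:rigid} applies.
\end{proof}

In dimension one, and for $r=2$, a sharp decomposition can be found explicitly.

\begin{proposition}\label{prop:1d}
Let $n=1$, $q\le2\le p$, $A,B>0$ and $C=C_1+iC_2$ with $AB>C_1^2$. Set $\theta_1=\frac2q-1$ and $\theta_2=1-\frac2p$. Then $T_Q$ has a sharp decomposition, and its norm is as follows.
\begin{enumerate}
\item[$(i)$] If $C_1=0$ and $AB\le\theta_1\theta_2C_2^2$, then
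$$
\|T_Q\|_{p\to q}=\Big(\frac{\pi\theta_1}A\Big)^{\theta_1/4}\Big(\frac{\pi\theta_2}B\Big)^{\theta_2/4}\Big(\frac{2\pi}{|C_2|}\Big)^{1/2}.
$$
\item[$(ii)$] Otherwise, there exists $t>C_1^2$ such that $(t+\theta_1h)(t+\theta_2h)=tAB$, where $h=\sqrt{(t-C_1^2)(t+C_2^2)}$. With $a=\frac{At}{t+\theta_1h}$ and $b=\frac{Bt}{t+\theta_2h}$, we have
$$
\|T_Q\|_{p\to q}=\Big(\frac{\pi b}h\Big)^{\theta_1/4}\Big(\frac{\pi a}h\Big)^{\theta_2/4}\bigg(\frac{2\pi}{\sqrt{t-C_1^2}+\sqrt{t+C_2^2}}\bigg)^{1/2}.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Here $\sigma=2/\theta_1$ and $\tau=2/\theta_2$. It is enough to find $\kappa_1,\kappa_2>0$ such that, for $\alpha=\theta_1\kappa_1$ and $\beta=\theta_2\kappa_2$, the middle factor $S$ has a Gaussian maximizer $\phi$ on $L^2$ with
\begin{equation}\label{eq:1dmatch}
|\phi|\propto\gamma_{\kappa_2}\qquad\text{and}\qquad|S\phi|\propto\gamma_{\kappa_1}.
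\end{equation}
Indeed, $f=\gamma_\beta^{-1}\phi$ is then a Gaussian function. It satisfies $|f|^p\propto\gamma_\beta^\tau$ if $\theta_2>0$, and $|S\phi|^2\propto\gamma_\alpha^\sigma$ if $\theta_1>0$. So it gives equality everywhere in \eqref{eq:holder}, the decomposition is sharp, and
$$
\|T_Q\|_{p\to q}=(\pi/\kappa_1)^{\theta_1/4}(\pi/\kappa_2)^{\theta_2/4}\|S\|_{2\to2}.
$$

In case $(i)$, we take $\kappa_1=A/\theta_1$ and $\kappa_2=B/\theta_2$. The kernel of $S$ is $e^{-iC_2xy}$, so $S$ is $(2\pi/|C_2|)^{1/2}$ times a unitary operator. For $\phi=\gamma_{\kappa_2+i\zeta}$ with $\zeta\in\R$, we have $|S\phi|\propto\gamma_{\kappa'}$, where $\kappa'=C_2^2\kappa_2/(\kappa_2^2+\zeta^2)$. Since $\kappa_1\kappa_2\le C_2^2$, we can choose $\zeta$ so that $\kappa'=\kappa_1$.

In case $(ii)$, the function $t\mapsto(t+\theta_1h)(t+\theta_2h)/t$ is continuous on $(C_1^2,\infty)$ and tends to $+\infty$ at infinity. Its limit at $C_1^2$ is $C_1^2$ if $C_1\ne0$, and $\theta_1\theta_2C_2^2$ if $C_1=0$. In both cases this limit is smaller than $AB$, so $t$ exists. Then $ab=t$, $A-a=\theta_1h/b$ and $B-b=\theta_2h/a$. We take $\kappa_1=h/b$ and $\kappa_2=h/a$. The kernel of $S$ is $e^{-\frac12(ax^2+2Cxy+by^2)}$, and Lemma \ref{lem:L2} in the appendix gives \eqref{eq:1dmatch} and the value of $\|S\|_{2\to2}$.
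\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Multiplications by unimodular quadratic phases and linear changes of variables preserve Gaussian functions and multiply $L^s$ norms by constants. Using the former, we may assume that $A$ and $B$ are real, hence positive-definite. Using the latter, we may assume that $A=B=I_n$. The matrix $C$ is still a complex multiple of a real matrix, so the singular value decomposition lets us assume that it is diagonal.

Then $T=T_1\otimes\dots\otimes T_n$, where each $T_j$ satisfies the assumptions of Proposition \ref{prop:1d}. The tensor product of their sharp decompositions gives $\|T\|_{p\to q}\le\prod_j\|T_j\|_{p\to q}$, and product functions give the reverse inequality. So this decomposition of $T$ is sharp, and we conclude with Lemma \ref{lem:rigid}.
\end{proof}

\section{Reciprocals}\label{sec:neg}

This section contains the proofs of Theorems \ref{thm:neg} and \ref{thm:main}. The implicit constants depend only on $p$ and $q$. The lower bounds come from a variant of H\"ormander's argument on translation invariant operators \cite{Hor60}.

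\begin{lemma}\label{lem:spread}
Let $S$ be a constant multiple of a Gaussian operator $T_Q$ such that $(v,v)\in\Ker\re Q$ for all $v\in\R^n$. Let $f\in L^p\setminus\{0\}$ be supported in $I=[-\frac12,\frac12]^n$. Then for all $R\ge1$,
$$
\|M_RS\|_{p\to q}\ge e^{-2n}R^{n\delta}\,\frac{\|Sf\|_{L^q(I)}}{\|f\|_p}.
$$
\end{lemma}

\begin{proof}
Let $V=\mathbb Z^n\cap[-R,R]^n$, which has $N\ge R^n$ elements. With the notation of Lemma \ref{lem:transl}, set $u=\sum_{v\in V}\mathbf s_vf_{(v,v)}$. The supports of the terms are essentially disjoint, so $\|u\|_p=N^{1/p}\|f\|_p$. On each cube $v+I$ we have $e^{-|x|^2/(2R^2)}\ge e^{-2n}$. By \eqref{eq:signs} and Lemma \ref{lem:transl},
$$
\E\|M_RSu\|_q^q\ge e^{-2nq}\sum_{v\in V}\int_{v+I}|Sf(x-v)|^q\,\mathrm dx=e^{-2nq}N\|Sf\|_{L^q(I)}^q .
$$
Some choice of signs therefore gives the result.
\end{proof}

For the upper bounds, we say that a Gaussian function $u$ on $\R$ has \emph{width} $w$ if $|u|=c\,e^{-(x-x_0)^2/(2w^2)}$. Then $\|u\|_s=c\,(2\pi/s)^{1/(2s)}w^{1/s}$ for all $s<\infty$. Combining this with H\"older's inequality, we get
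\begin{equation}\label{eq:width}
\|M_Ru\|_q\lesssim\min(w,R)^\delta\,\|u\|_p .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
We treat the two operators in turn.

\step{Step 1: The twisted diffusion.} Lemma \ref{lem:spread} applies to $\Pi$ and $f=\mathbf 1_I$. Since $\Pi f(0)>0$, it gives $\|M_R\Pi\|_{p\to q}\gtrsim R^{2\delta}$.

Now let $f$ be any Gaussian function. By Young's inequality, $\|\Pi f\|_p\le2\pi\|f\|_p$. The function $\Pi f$ is the exponential of a quadratic polynomial and belongs to $L^p$, so it is Gaussian. If we identify $\R^2$ with $\C$, then \eqref{eq:Pi} becomes
$$
\Pi f(x)=e^{-\frac12|x|^2}\int_{\C}e^{x\bar y-\frac12|y|^2}f(y)\,\mathrm dy,
$$
and the integral is holomorphic in $x$. Hence $\Delta\log|\Pi f|=-2$. In suitable orthonormal coordinates, $|\Pi f|$ is thus the product of two Gaussian functions of one variable whose widths satisfy $w_1^{-2}+w_2^{-2}=2$. One of these widths is at most $1$. The weight $M_R$ is also a product in these coordinates, so \eqref{eq:width}, applied in each variable, gives
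$$
\|M_R\Pi f\|_q\lesssim R^\delta\|\Pi f\|_p\lesssim R^\delta\|f\|_p .
$$
This proves $(i)$.

\step{Step 2: The heat operator on Gaussian functions.} From now on $n=1$ and $p<2$. Let $f=c\,e^{-\frac12Zy^2+\ell y}$ have width $w_0=(\re Z)^{-1/2}$. Then $S_zf$ is a Gaussian function whose quadratic coefficient $Z'$ satisfies $1/Z'=1/Z+z$. Let $w=(\re Z')^{-1/2}$ be its width. Since $S_z$ is a contraction on $L^2$, the formula for the norms of a Gaussian gives
$$
\|S_zf\|_p\le(w/w_0)^{\frac1p-\frac12}\|f\|_p .
$$
From $w^{-2}|Z'|^{-2}=\re(1/Z')\ge\re z$ we get $|Z'|\le w^{-1}(\re z)^{-1/2}$. Moreover,
$$
w_0^{-2}=|Z|^2\re(1/Z)\le|Z|^2\re(1/Z')=|1-zZ'|^{-2}w^{-2}.
$$
Set $W_z=2|z|(\re z)^{-1/2}$. If $w\ge W_z$, then $|zZ'|\le\frac12$, so $w\le2w_0$, and \eqref{eq:width} gives $\|M_RS_zf\|_q\lesssim R^\delta\|f\|_p$. If $w\le W_z$, then \eqref{eq:width} gives $\|M_RS_zf\|_q\lesssim W_z^\delta\|S_z\|_{p\to p}\|f\|_p$, and this constant does not depend on $R$. Therefore, uniformly in $z$,
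\begin{equation}\label{eq:Gheat}
\limsup_{R\to\infty}R^{-\delta}\,\G_{p,q}(M_RS_z)\lesssim1 .
\end{equation}

\step{Step 3: The heat operator on a train of bumps.} Let $0<\eta\le1$ and $f=\mathbf 1_{[-\eta/2,\eta/2]}$. The kernel of $S_z$ is $(2\pi z)^{-1/2}e^{-(x-y)^2/(2z)}$. For $z=i\eta$ and $|x|\le\frac12$, we have
$$
|S_{i\eta}f(x)|=\frac1{\sqrt{2\pi\eta}}\bigg|\int_{-\eta/2}^{\eta/2}e^{i(y^2-2xy)/(2\eta)}\,\mathrm dy\bigg|\ge\frac{\cos(1/2)}{\sqrt{2\pi}}\sqrt\eta\ge\frac{\sqrt\eta}3,
$$
because the phase is bounded by $\frac12$. By continuity, there exists $z$ with $\re z>0$ such that $|S_zf|\ge\sqrt\eta/4$ on $I$. Lemma \ref{lem:spread} then gives $\|M_RS_z\|_{p\to q}\gtrsim\eta^{\frac12-\frac1p}R^\delta$ for all $R\ge1$. Since $p<2$, comparing with \eqref{eq:Gheat} and letting $\eta\to0$ proves $(ii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorems \ref{thm:lieb} and \ref{thm:pos} show that $(iii)$ implies $(i)$. Since maximizers exist, $(i)$ implies $(ii)$. Assume that $(iii)$ fails, so that $q<p$.

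If $n=1$, then $p<2$ or $q>2$. In the first case, $(ii)$ fails by Theorem \ref{thm:neg} $(ii)$, and the second case follows by transposition. If $n=2$, we use Theorem \ref{thm:neg} $(i)$.

If $n\ge3$, let $\gamma(x')=e^{-|x'|^2/2}$ on $\R^{n-2}$ and let $T_0f=\langle\gamma,f\rangle\gamma$, whose norm is $\|\gamma\|_{p'}\|\gamma\|_q$. The operator $T=M_R\Pi\otimes T_0$ is non-degenerate, and $\|T\|_{p\to q}\ge\|M_R\Pi\|_{p\to q}\|T_0\|_{p\to q}$. If $f$ is Gaussian on $\R^n$, then $\tilde f=\int f(\cdot,y')\gamma(y')\,\mathrm dy'$ is Gaussian on $\R^2$. It satisfies $\|\tilde f\|_p\le\|\gamma\|_{p'}\|f\|_p$ and $Tf=(M_R\Pi\tilde f)\otimes\gamma$. Hence $\G_{p,q}(T)\le\G_{p,q}(M_R\Pi)\|T_0\|_{p\to q}$, and $(ii)$ fails again.
\end{proof}

\section{Appendix}

\subsection{A compactness property}

\begin{lemma}\label{lem:compact}
For every $m\ge1$, there is a compact subset of $\mathfrak S$ which contains every $Z\in\mathfrak S$ such that, for some $Q$ with $\re Q\ge0$,
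$$
\|Q\|\le m,\qquad\re(Q+Z)\ge m^{-1}I_{2n},\qquad\Lambda(Q,Z)\ge m^{-1}.
$$
\end{lemma}

\begin{proof}
The second condition gives $\|(Q+Z)^{-1}\|\le m$. So the matrix $(I_{2n}+Z)(Q+Z)^{-1}=I_{2n}+(I_{2n}-Q)(Q+Z)^{-1}$ is bounded, and $|\det(I_{2n}+Z)|\le c\,|\det(Q+Z)|$ for some $c=c(m,n)$. By \eqref{eq:Lambda}, the product $\lambda_1\lambda_2$ is bounded from below, where
$$
\lambda_j=\frac{(\det\re Z_j)^{\nu_j}}{|\det(I_n+Z_j)|^{1/2}},\qquad\nu_1=\frac1{2r'},\quad\nu_2=\frac1{2r}.
$$
We have $\det\re Z_j\le\det(I_n+\re Z_j)\le|\det(I_n+Z_j)|$. The singular values of $I_n+Z_j$ are at least $1$, so $|\det(I_n+Z_j)|\ge\|I_n+Z_j\|\ge1$. As $0<\nu_j<\frac12$, it follows that
$$
\lambda_j\le\|I_n+Z_j\|^{\nu_j-\frac12}\le1\qquad\text{and}\qquad\lambda_j\le(\det\re Z_j)^{\nu_j}.
$$
Each $\lambda_j$ is therefore bounded from below. This bounds $Z_j$ from above and $\det\re Z_j$ from below.
\end{proof}

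\subsection{The $L^2$ norm in dimension one}
The following computation is a form of Mehler's formula.

\begin{lemma}\label{lem:L2}
Let $a,b>0$ and $C=C_1+iC_2$ with $t=ab>C_1^2$, and set $h=\sqrt{(t-C_1^2)(t+C_2^2)}$. The operator $S$ with kernel $e^{-\frac12(ax^2+2Cxy+by^2)}$ satisfies
$$
\|S\|_{2\to2}^2=\frac{2\pi}{\sqrt{t-C_1^2}+\sqrt{t+C_2^2}}.
$$
Its maximizers on $L^2$ are the multiples of a Gaussian function $\phi$ such that $|\phi|=\gamma_{h/a}$ and $|S\phi|\propto\gamma_{h/b}$.
\end{lemma}

\begin{proof}
The kernel of $S^*S$ is $\sqrt{\pi/a}\,\exp\big(\frac1{4a}(\bar Cy+Cy')^2-\frac b2(y^2+y'^2)\big)$. After conjugation by the phase $e^{iC_1C_2y^2/(2a)}$, it becomes the positive symmetric kernel
$$
\sqrt{\pi/a}\;e^{-\frac\lambda2(y^2+y'^2)+\nu yy'},\qquad\lambda-\nu=\frac{t-C_1^2}a,\quad\lambda+\nu=\frac{t+C_2^2}a .
$$
With $k=\sqrt{\lambda^2-\nu^2}=h/a$, a Gaussian integration shows that $\gamma_k$ is an eigenfunction, with eigenvalue $\sqrt{\pi/a}\,\sqrt{2\pi/(\lambda+k)}$. This is the announced value, because $2(\lambda+k)=(\sqrt{\lambda-\nu}+\sqrt{\lambda+\nu})^2$. The operator is compact and self-adjoint, and both the kernel and the eigenfunction are positive. By the Perron--Frobenius theorem, this eigenvalue is the largest one and is simple. Finally, $\overline{S\phi}$ is a maximizer of $\tp S$, which is obtained from $S$ by exchanging $a$ and $b$. Hence $|S\phi|\propto\gamma_{h/b}$.
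\end{proof}

\end{document}
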